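# The infinite central charge limit of the Tsallis entanglement entropy of free fermion chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Tsallis entanglement entropy of a critical chain is extensive at an index $q_c$ that tends to $1$ as the central charge $c$ diverges. This has been read as a recovery of extensivity by the von Neumann entropy. We compute the limit rigorously for free fermion chains whose Fermi sea consists of $c$ arcs. To do so we prove the Calabrese–Cardy formula, including its additive constant, for every Rényi index and uniformly in $c$, in the block length $L$ and in the Fermi points. The proof rests on a Fisher–Hartwig formula in which the number of jumps may grow with the size of the determinant. For equally spaced arcs at half filling, the Tsallis entropy per site at $q_c$ tends to $\frac23e^{3\Upsilon_1}\approx2.94$ whenever $c\to\infty$ and $L/c\to\infty$, where $\Upsilon_1$ is the Jin–Korepin constant. In every such limit the von Neumann entropy per site tends to zero.

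*Keywords:* Entanglement entropy, Tsallis entropy, central charge, Toeplitz determinants, Fisher–Hartwig asymptotics.

## 1. Introduction

In the ground state of a critical chain of central charge $c$, the von Neumann entropy of $L$ consecutive sites grows as $\frac c3\log L$ [1]. Caruso and Tsallis [2] observed that the Tsallis entropy of the same block is proportional to $L$ at the index

$$q_c=\frac{\sqrt{9+c^2}-3}{c},\tag{1}$$

and asked for the meaning of the fact that $q_c\to1$ as $c\to\infty$. Kalogeropoulos [3] interpreted it as a restoration of the extensivity of the von Neumann entropy, and supported this with a heuristic count of free boson states.

Formula (1) comes from letting $L\to\infty$ at fixed $c$, so it does not say how either entropy behaves as $c$ grows. For that one needs estimates that are uniform in $c$. Free fermion chains are a natural place to seek them, since they realise every positive integer $c$ with two states per site.

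For these chains the entropies at fixed Fermi sea were found by Jin and Korepin [4] for $c=1$, and in [5]–[7] for general $c$, from the Fisher–Hartwig formula for Toeplitz determinants [8], [9]. Uniformity in the *positions* of the singularities was obtained by Claeys and Krasovsky [10] for two singularities. Fahs [11] obtained it, up to a bounded error, for any fixed number. See [12], [13] for recent work in this direction. Estimates that allow the *number* of singularities to grow are coarser. They compare the entropy with the particle number variance up to a logarithmic factor [14], or bound the number of intermediate eigenvalues of the correlation matrix from above [15]. It is also known that an extensive number of Fermi points can produce a volume law [16]. To our knowledge, no earlier result gives the constant term for a growing number of Fermi points.

In this work we obtain that term, with a remainder that is $o(c)$ as soon as most spacings between Fermi points are large compared with $1/L$. This is the accuracy that the question of [2] requires, and it yields an exact answer for these chains.

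## 2. Background and the question to be settled

Let $\rho$ be the reduced density matrix of $L$ consecutive sites. Its Tsallis and Rényi entropies are

$$S_q=\frac{\operatorname{tr}\rho^q-1}{1-q},\qquad H_q=\frac{\log\operatorname{tr}\rho^q}{1-q},$$

and $S_1=H_1$ is the von Neumann entropy.

The limit $q_c\to1$ by itself says little. For $q<1$ we have $H_q\ge S_1$, so $\operatorname{tr}\rho^q\ge e^{(1-q)S_1}$. Hence in any chain with $S_1\sim\frac c3\log L$, the bound $S_q=O(L)$ forces $q\ge1-3/c$. The substantive question is what $S_{q_c}/L$ and $S_1/L$ do when $c$ and $L$ are both large. Since $c(1-q_c)\to3$, finding $S_{q_c}$ to leading order means finding $H_{q_c}$ up to $o(c)$.

**The chains.** Let $E\subset\mathbb R/2\pi\mathbb Z$ be a union of $c\ge1$ disjoint arcs with distinct endpoints $k_1,\dots,k_{2c}$, the Fermi points. Put $\varepsilon_j=1$ at left endpoints and $\varepsilon_j=-1$ at right endpoints. Let $\chi$ be the indicator of $E$, let $\langle\cdot\rangle$ denote the mean with respect to $d\theta/2\pi$, and let $f=\langle\chi\rangle$ be the filling.

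With a suitable sign, $\pm\prod_j\sin\frac{k-k_j}2$ is a trigonometric polynomial of degree $c$ with simple zeros, negative exactly inside $E$. It is therefore the dispersion relation of a translation invariant hopping Hamiltonian of range $c$, with Fermi sea $E$ and central charge $c$ (see [5], [7]). The Jordan–Wigner transformation turns this into a spin-$\frac12$ chain with the same block entropies.

Write $T_L(\phi)=(\hat\phi_{m-n})_{0\le m,n<L}$ and $T=T_L(\chi)$. In the ground state [4], [6],

$$H_q=\operatorname{tr}h_q(T),\qquad h_q(t)=\frac{\log\left(t^q+(1-t)^q\right)}{1-q}.$$

The variance of the particle number in the block is

$$V=\operatorname{tr}(T-T^2)=\sum_{n\in\mathbb Z}\min(|n|,L)\,|\hat\chi_n|^2.\tag{2}$$

We put $V^*=V-c(1+\gamma_E)/\pi^2$, where $\gamma_E$ is Euler's constant.

The Fermi points cut the circle into arcs of lengths $d_1,\dots,d_{2c}$. We define a crowding parameter $\eta\in(0,1)$ and a length $\ell$ by

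$$\eta=\frac1{2c}\sum_{j=1}^{2c}\frac1{1+Ld_j},\qquad \log\ell=\frac1c\sum_{i<j}\varepsilon_i\varepsilon_j\log|e^{ik_i}-e^{ik_j}|.\tag{3}$$

The pair $(E,L)$ is *$R$-separated* if $Ld_j\ge R$ for all $j$, in which case $\eta<1/R$ and $L\ge R/\pi$. The sea is *regular* if it is invariant under rotation by $2\pi/c$. For a fixed single arc, Jin and Korepin [4] found

$$H_q=\tfrac16\left(1+\tfrac1q\right)\log(2L\sin\pi f)+\Upsilon_q+o(1),\qquad\Upsilon_1=0.4950\ldots\tag{4}$$

**Toeplitz determinants.** Let $u$ be bounded, with $\operatorname{Im}u$ taking values in $[0,\tau]$ or in $[-\tau,0]$ for some $\tau<\pi$. The numerical range of $T_L(e^u)$ then avoids $(-\infty,0]$, and we define $\log\det T_L(e^u)$ as

$$P(u)=\operatorname{tr}\operatorname{Log}T_L(e^u).$$

Let $\Lambda$ be the Fourier multiplier $|n|$, and let $Q(u)=\langle u\Lambda u\rangle=\sum_n|n|\hat u_n\hat u_{-n}$. For real $u$, let $\Pi[u]$ be the orthogonal projection in $L^2(d\theta/2\pi)$ onto the span of $e^{u/2}e^{in\theta}$, $0\le n<L$. We use four classical facts. For the first three see [17, Chapters 1, 2 and 6].

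**(A)** On real functions, $P$ is increasing and convex, by Heine's integral formula. Its derivative at $u$ in the direction $a$ is $\operatorname{tr}(a\Pi[u])$.

**(B)** For real Lipschitz $u$, the quantity $P(u)-L\langle u\rangle$ increases with $L$ to its strong Szegő limit. Thus
$$P(u)\le L\langle u\rangle+\tfrac12Q(u).$$
Equality holds if $e^{-u}$ is a trigonometric polynomial of degree less than $L$ (a Bernstein–Szegő weight).

**(C)** For such a weight, $\Pi[u]$ has the kernel
$$e^{i(L-1)(\theta-\theta')/2}\ \frac{\sin\left(\frac12\int_{\theta'}^\theta(L+\Lambda u)\right)}{\sin\frac12(\theta-\theta')}.$$
This is the Christoffel–Darboux formula. Indeed, write $e^{-u}=|p(e^{i\theta})|^2$, where the polynomial $p$ has no zeros in the closed disc and $p(0)>0$. The $L$-th orthonormal polynomial is $e^{iL\theta}\,\overline{p(e^{i\theta})}$, and $\frac d{d\theta}\arg p=-\frac12\Lambda u$.

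**(D)** (Basor [8]; see also [9, Theorem 1.1].) If $E$ is a fixed single arc and $\beta$ is real, then as $L\to\infty$,
$$P(\beta\chi)=\beta Lf+\frac{\beta^2}{2\pi^2}\log(2L\sin\pi f)+\mathcal G(\beta)+o(1).$$
Here $\mathcal G(z)=2\log\left[G(1+\frac{iz}{2\pi})G(1-\frac{iz}{2\pi})\right]$ with $G$ the Barnes function. We take the branch that is real on $\mathbb R$, which is analytic for $|\operatorname{Im}z|<2\pi$.

## 3. The answer

Our main result has no restriction on the relative sizes of $c$ and $L$.

**Theorem 1.** *For every compact $J\subset(0,\infty)$ there are $C,\delta>0$ such that, for all $q\in J$, all $c,L\ge1$ and all Fermi seas with $c$ arcs,*

$$\left|H_q-\frac{\pi^2}6\Big(1+\frac1q\Big)V^*-c\,\Upsilon_q\right|\le C\,c\,\eta^\delta.\tag{5}$$

*If $(E,L)$ is $R$-separated with $R\ge1$, then*

$$\left|H_q-\frac c6\Big(1+\frac1q\Big)\log\frac L\ell-c\,\Upsilon_q\right|\le C\,c\,R^{-\delta}.\tag{6}$$

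For regular seas of fixed filling, the remainders are $o(c)$ throughout the range $c=o(L)$. This does not extend to $c=L$. There the regular sea with $f=\frac12$ has $T=\frac12I$, so $H_1=c\log2$, whereas the main terms in (5) give about $0.79\,c$.

The next theorem answers the question of Section 2.

**Theorem 2.**

*(i) There is an absolute constant $C$ such that $S_1\le\frac c3\log(1+L/c)+Cc$ for all $E$ and $L$. The regular sea with $f=\frac12$ has $S_1\ge\min(c,L)\log2$. Hence $\sup_ES_1/L$ stays away from zero if and only if $c/L$ does.*

*(ii) Along any sequence of $R$-separated pairs with $c\to\infty$ and $R\to\infty$, at arbitrary relative rates,*

$$\frac{S_{q_c}}L=\frac{c}{3\ell}\,e^{3\Upsilon_1}\,(1+o(1)),\qquad S_1=\frac c3\log\frac{3S_{q_c}}c+o(c),\qquad\frac{S_1}{S_{q_c}}\to0.\tag{7}$$

*(iii) For regular seas of fixed filling $f$, as $c\to\infty$ and $L/c\to\infty$,*

$$\frac{S_{q_c}}L\to\frac23\,e^{3\Upsilon_1}\sin\pi f.\tag{8}$$

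*No sequence as in (ii) with filling $f$ has a larger limit.*

Both theorems follow from a Fisher–Hartwig formula that is uniform in the number of jumps.

**Theorem 3.** *For every $0<\tau<\pi$ and $\sigma>0$ there are $C,\delta>0$ such that, for all $c$, $L$, $E$ and all $|\operatorname{Im}z|\le\tau$,*

$$\left|P(z\chi)-zLf-\tfrac12z^2V^*-c\,\mathcal G(z)\right|\le C\,c\,\eta^\delta e^{\sigma|z|}.\tag{9}$$

To prove it we smooth the jumps into a Bernstein–Szegő weight. The determinant of this weight is known exactly and contains the long-range interaction of the Fermi points. Convexity shows that undoing the smoothing costs $O(c)$. The kernel (C) then shows that all well separated Fermi points cost nearly the same, and (D) identifies the amount. Treating singularities one at a time is an idea that goes back to Basor [18]; here it is carried out with constants independent of their number.

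### 3.1 The variance and the length $\ell$

Let $\mu(h)=\langle|\chi(\cdot+h)-\chi|\rangle=\sum_n|e^{inh}-1|^2|\hat\chi_n|^2$. For $h>0$ we have $\mu(h)\le\min(1,ch/\pi)$. Averaging over $0<h<1/N$ gives

$$\sum_n\min(n^2/N,\,N)\,|\hat\chi_n|^2\le Cc\qquad\text{for every }N>0.\tag{10}$$

**Lemma 1.**

*(a) $V\le\frac c{\pi^2}\log(1+L/c)+Cc$.*

*(b) If $(E,L)$ is $R$-separated with $R\ge1$, then $V^*=\frac c{\pi^2}\log(L/\ell)+O(c/R)$ and $L/\ell\ge R/C$.*

*(c) $\ell\ge c/(2\sin\pi f)$, with equality for regular seas.*

Part (c) is an extremal inequality for charges on a circle, of a kind studied by Dubinin [19]. We claim no novelty for it.

*Proof.* (a) By (2), term by term,
$$V=\frac2\pi\int_0^\infty\mu(h)\,\frac{\sin^2(Lh/2)}{h^2}\,dh.$$
Use $\mu\le ch/\pi$ for $h\le\pi/c$ and $\mu\le1$ for larger $h$.

(b) Since $\hat\chi_n=(2\pi in)^{-1}\sum_j\varepsilon_je^{-ink_j}$ for $n\neq0$,
$$V=\frac1{2\pi^2}\sum_{i,j}\varepsilon_i\varepsilon_jY(k_i-k_j),\qquad Y(\theta)=\sum_{n\ge1}\frac{\min(n,L)}{n^2}\cos n\theta.$$
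Here $Y(0)=\log L+1+\gamma_E+O(1/L)$. For $\theta\ne0$,
$$Y(\theta)=-\log|1-e^{i\theta}|-\sum_{n\ge1}b_n\cos n\theta,\qquad b_n=(n-L)_+/n^2.$$
The second differences of $b_n$ have absolute sum $O(L^{-2})$. Two summations by parts therefore bound the last series by $C(L|1-e^{i\theta}|)^{-2}$. Separation gives

$$\sum_{i\ne j}\big(L\operatorname{dist}(k_i,k_j)\big)^{-2}\le Cc/R^2,\tag{11}$$

and the formula for $V^*$ follows. Moreover $\mu(h)=ch/\pi$ for $h\le R/L$, so the integral in (a) gives $V\ge\frac c{\pi^2}\log R-Cc$. Hence $L/\ell\ge R/C$.

(c) Let the arcs of $E$ be $[\alpha_j,\alpha_j']$, and put
$$Z(\theta)=\prod_{j=1}^c\frac{\sin\frac12(\theta-\alpha_j')}{\sin\frac12(\theta-\alpha_j)}.$$
On the real line $Z$ is negative exactly inside $E$, so its residues $-\lambda_j$ at the points $\alpha_j$ are negative. Its partial fraction expansion is a real constant minus $\frac12\sum_j\lambda_j\cot\frac12(\theta-\alpha_j)$. As $\operatorname{Im}\theta\to+\infty$ we have $Z\to e^{i\pi f}$, so $\sum_j\lambda_j=2\sin\pi f$. In the same way the residues $\lambda_j'$ of $1/Z$ are positive and sum to $2\sin\pi f$.

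The product formula for $Z$ gives $\prod_j\lambda_j\lambda_j'=\ell^{-2c}$. The inequality of the arithmetic and geometric means now proves (c). For a regular sea all $\lambda_j$ and $\lambda_j'$ coincide. ∎

### 3.2 A bound of order $c$

Put
$$F(z)=P(z\chi)-zLf-\tfrac12z^2V,$$
which is analytic for $|\operatorname{Im}z|<\pi$.

Fix an even Schwartz function $\zeta\ge0$ with $\int\zeta=1$ and with Fourier transform $\hat\zeta$ supported in $[-1,1]$. For $N>0$ define
$$g(\theta)=\int_{\mathbb R}\chi(\theta-x/N)\,\zeta(x)\,dx,\qquad w(\theta)=\big(1+N\operatorname{dist}(\theta,\partial E)\big)^{-3}.$$
Then $g$ is a trigonometric polynomial of degree less than $N$, with $0\le g\le1$ and $\langle g\rangle=f$. Also

$$|g-\chi|\le Cw,\qquad|g'|+|w'|\le CNw,\qquad\langle w^2\rangle\le\langle w\rangle\le Cc/N.\tag{12}$$

**Lemma 2.** *If $|\operatorname{Im}z|\le\tau<\pi$, then $|F(z)|\le C_\tau\,c\,(1+|z|)^3$.*

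*Proof.* By conjugation we may assume $0\le\operatorname{Im}z\le\tau$. Let $\beta=\operatorname{Re}z$, $m=1+\lfloor|z|\rfloor$ and $N=L/m$.

*Step 1.* Let $u$ be Lipschitz, with $|u-z\chi|\le Amw$ and $|u'|\le AmNw$ for some constant $A$. We claim that

$$L\langle u\rangle+\tfrac12Q(u)=zLf+\tfrac12z^2V+O_A(cm^3).\tag{13}$$

By (12),
$$L\langle|u-z\chi|\rangle\le C_Acm^2,\qquad\|u-z\chi\|_2^2\le C_Am^2c/N,\qquad\|u'\|_2^2\le C_Am^2cN.$$
The frequencies $|n|>N$ contribute at most $\|u'\|_2^2/N$ to $|Q(u)|$. By (10) they contribute at most $CLc/N=Ccm$ to $V$. For the remaining frequencies, Cauchy–Schwarz and (10) give
$$\sum_{|n|\le N}|n|\,\big|\hat u_n\hat u_{-n}-z^2\hat\chi_n\hat\chi_{-n}\big|\le\|u-z\chi\|_2\big(\|u'\|_2+Cm\sqrt{cN}\big)\le C_Acm^2.$$
This proves (13). The argument also applies with $\beta$ in place of $z$ and the same $m$.

*Step 2.* Define
$$u_z=-m\operatorname{Log}\big(1-g+ge^{-z/m}\big).$$
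The argument of the logarithm has real part at least $e^{-1}\cos1$. The right side equals $0$ at $g=0$ and $z$ at $g=1$. So by (12), $u_z$ satisfies the hypotheses of Step 1 with an absolute constant $A$. Also $0\le\operatorname{Im}u_z\le\operatorname{Im}z$.

The function $e^{-u_z}$ is a trigonometric polynomial of degree less than $L$. With $m$ held fixed, the equality in (B) extends from real $z$ to the region $|z|<m$, $|\operatorname{Im}z|<\pi$ by analyticity. Hence

$$P(u_z)=zLf+\tfrac12z^2V+O(cm^3),\tag{14}$$

and the same holds with $\beta$ in place of $z$.

*Step 3.* Every real $u$ with $|u-\beta\chi|\le Amw$ satisfies

$$|P(u)-P(u_\beta)|\le C_Acm^3.\tag{15}$$

Indeed, $u\le u_\beta+A'mw$ for a constant $A'$, and Step 1 applies to this Lipschitz majorant. Monotonicity, (B) and (14) give the upper bound in (15). That upper bound also applies to $2u_\beta-u$. The lower bound then follows from convexity, since $P(u)\ge2P(u_\beta)-P(2u_\beta-u)$.

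*Step 4.* Let $a=z\chi-u_z$, so that $|a|\le Cmw$. For $0\le t\le1$ write $u_z+ta=u+i\vartheta$ with $u,\vartheta$ real, and let $\Pi=\Pi[u]$. Then $0\le\vartheta\le\tau$ and
$$\frac d{dt}P(u_z+ta)=\operatorname{tr}\big[(\Pi e^{i\vartheta}\Pi)^{-1}\,\Pi e^{i\vartheta}a\Pi\big],$$
where the inverse is taken on the range of $\Pi$.

The inverse has norm at most $1/\cos(\tau/2)$, because $\operatorname{Re}e^{i(\vartheta-\tau/2)}\ge\cos(\tau/2)$. The second factor has trace norm at most $\operatorname{tr}(|a|\Pi)\le C\operatorname{tr}(mw\Pi)$. By (A) and (15),
$$\operatorname{tr}(mw\Pi)\le P(u+mw)-P(u)\le Ccm^3.$$
Integrating in $t$ and using (14) proves the lemma. ∎

Let $\kappa(z)=\mathcal G(z)-(1+\gamma_E)z^2/(2\pi^2)$, so that the left side of (9) is $|F(z)-c\kappa(z)|$. If $E$ is a half circle and $L\to\infty$, then $F\to\kappa$ on the real axis, by (D) and Lemma 1(b). Lemma 2 and Vitali's theorem extend the convergence to the strip. Therefore

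$$|\kappa(z)|\le C_\tau(1+|z|)^3\qquad(|\operatorname{Im}z|\le\tau<\pi).\tag{16}$$

### 3.3 Separated Fermi points

From here on $\beta$ is real. The letter $B$ denotes constants, varying from line to line, that are at most $Ce^{C|\beta|}$ with $C$ absolute.

**Lemma 3.** *If $(E,L)$ is $R$-separated with $R\ge16$, then $|F(\beta)-c\kappa(\beta)|\le BcR^{-1/2}$.*

*Proof.* Take $N=L$ in the definitions of $g$ and $w$. Put
$$U(t)=-\log(1-t+te^{-\beta}),\qquad u=U(g),\qquad\Pi=\Pi[u],\qquad v=e^{\beta\chi-u}-1.$$
The function $U$ and its first three derivatives are bounded by $B$ on $[0,1]$, and $U(\chi)=\beta\chi$. Hence $|v|+|u-\beta g|\le Bw$. Also $e^{-|\beta|}\le1+v\le e^{|\beta|}$.

We have $P(\beta\chi)=P(u)+\log\det(1+v\Pi)$. The equality in (B) then gives $F(\beta)=F_1+F_2+F_3$, where
$$F_1=\big\langle(u-\beta g)\big(L+\tfrac12\Lambda(u+\beta g)\big)\big\rangle,\qquad F_2=\tfrac12\beta^2\big(Q(g)-V\big),\qquad F_3=\log\det(1+v\Pi).$$
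We show that each $F_i/c$ lies within $BR^{-1/2}$ of a number that depends only on $\beta$ and $R$.

*Local profiles.* Near $k_j$ use the coordinate $x$ defined by $\theta=k_j+\varepsilon_jx/L$. For $0<|x|<R$ we have $\chi=\mathbf 1_{x>0}$. Define
$$g_*(x)=\int_{-\infty}^x\zeta,\qquad u_*=U(g_*),\qquad v_*=e^{\beta\mathbf 1_{x>0}-u_*}-1.$$
As functions of $x\in\mathbb R$, all of $g,u,g_*,u_*$ have $C^2$ norm at most $B$. On $|x|\le R/2$ the differences $g-g_*$ and $u-u_*$ have $C^2$ norm at most $B/R$, by the decay of $\zeta$.

The formula
$$\Lambda\phi(x)=\frac1{2\pi}\int_{\mathbb R}\frac{2\phi(x)-\phi(x+y)-\phi(x-y)}{y^2}\,dy$$
extends $\Lambda$ to functions on $\mathbb R$ with bounded $C^2$ norm. It shows that $|\Lambda u|+|\Lambda g|\le BL$ on the whole circle. Splitting the integral at $|y|=1$ and $|y|=R/4$ gives

$$\big|L^{-1}(\Lambda u)(\theta)-\Lambda u_*(x)\big|+\big|L^{-1}(\Lambda g)(\theta)-\Lambda g_*(x)\big|\le B/R\qquad(|x|\le R/4).\tag{17}$$

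Let $r=R^{1/4}\le R/8$, and let $X$ be the union of the $2c$ disjoint windows $|\theta-k_j|\le r/L$. Then $L\langle w\mathbf 1_{X^c}\rangle\le Ccr^{-2}$.

*The term $F_1$.* The integrand is bounded by $BLw$, so the complement of $X$ contributes at most $Bcr^{-2}$. By (17), each window contributes
$$\frac1{2\pi}\int_{-r}^r(u_*-\beta g_*)\big(1+\tfrac12\Lambda(u_*+\beta g_*)\big)\,dx+O(Br/R).$$

*The term $F_2$.* Put $\psi(x)=\big(|x|\hat\zeta(x)^2-\min(|x|,1)\big)/x^2$ and $\psi(0)=0$. This function is Lipschitz, it equals $-x^{-2}$ for $|x|\ge1$, and its derivative has bounded variation. Hence $|\hat\psi(y)|\le C(1+|y|)^{-2}$. Poisson summation gives
$$Q(g)-V=\frac1{4\pi^2}\sum_{i,j}\varepsilon_i\varepsilon_j\sum_{n\in\mathbb Z}\frac{\psi(n/L)}Le^{in(k_i-k_j)}=\frac1{4\pi^2}\sum_{i,j}\varepsilon_i\varepsilon_j\sum_{n\in\mathbb Z}\hat\psi\big(L(k_i-k_j+2\pi n)\big).$$
The real numbers $L(k_j+2\pi n)$ are at least $R$ apart. So this equals $c\,\hat\psi(0)/(2\pi^2)+O(c/R^2)$.

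*The term $F_3$.* We need two continuity estimates. Let $M,M'$ be positive contractions of finite rank, with $\Delta=M-M'$. Let $a,a'$ be real multiplication operators with $1+a$ and $1+a'$ between $e^{-|\beta|}$ and $e^{|\beta|}$. Then

$$|\log\det(1+aM)-\log\det(1+a'M)|\le B\operatorname{tr}(|a-a'|M),\tag{18}$$

$$|\log\det(1+aM)-\log\det(1+aM')|\le|\operatorname{tr}a\Delta|+B(\operatorname{tr}M+\operatorname{tr}M')^{1/2}\|\Delta\|_{HS}.\tag{19}$$

For (18), note that $1+M^{1/2}aM^{1/2}\ge e^{-|\beta|}$, and differentiate along the segment from $a'$ to $a$. The same lower bound and the identity
$$(1+aM)^{-1}=1-aM^{1/2}(1+M^{1/2}aM^{1/2})^{-1}M^{1/2}$$
give $\|(1+aM)^{-1}\|\le B$. Along $M_t=M'+t\Delta$, the derivative of $\log\det(1+aM_t)$ is
$$\operatorname{tr}a\Delta-\operatorname{tr}\big[(1+aM_t)^{-1}aM_t\,a\Delta\big].$$
Since $\|M_t\|_{HS}^2\le\operatorname{tr}M_t$, this proves (19).

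By (C), the kernel of $\Pi$ equals $L+\Lambda u\le BL$ on the diagonal. So by (18), replacing $v$ with $v_*$ on every window and with $0$ off $X$ changes $F_3$ by at most $Bc(r^{-2}+r/R)$. What remains is $\log\det(1+v_*M)$, where $M=\mathbf 1_X\Pi\mathbf 1_X$ and $\operatorname{tr}M\le Bcr$.

Using the local coordinates, regard $M$ as an operator on $2c$ copies of $L^2([-r,r],dx)$. Remove the phase in (C) by a unitary multiplication on each window; this commutes with $v_*$. The off-diagonal block $(i,j)$ has kernel bounded by $C/(L\operatorname{dist}(k_i,k_j))$. By (17) and $L\ge R/\pi$, each diagonal block has kernel

$$\frac{\sin\left(\frac12\int_{x'}^x(1+L^{-1}\Lambda u)\right)}{2\pi L\sin\frac{x-x'}{2L}}=\frac{\sin\left(\frac12\int_{x'}^x(1+\Lambda u_*)\right)}{\pi(x-x')}+O(B/R).\tag{20}$$

For the given $R$, fix one reference $R$-separated pair and one of its diagonal blocks $M^\circ$. Let $M'$ be the direct sum of $2c$ copies of $M^\circ$. It is a positive contraction of finite rank with $\operatorname{tr}M'\le Bcr$. Since (20) also holds for $M^\circ$, equations (11) and (20) give
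$$\|M-M'\|_{HS}^2\le Bcr^2/R^2,\qquad|\operatorname{tr}v_*(M-M')|\le Bcr/R.$$
By (19),
$$F_3=2c\log\det(1+v_*M^\circ)+O\big(Bc(r^{-2}+r^{3/2}/R)\big).$$

*Identifying the constant.* With $r=R^{1/4}$, all the errors above are at most $BcR^{-1/2}$. Thus there is a number $\kappa_R(\beta)$ such that $|F(\beta)/c-\kappa_R(\beta)|\le BR^{-1/2}$ for every $R$-separated pair. Applying this to a half circle with $L\to\infty$ gives $|\kappa(\beta)-\kappa_R(\beta)|\le BR^{-1/2}$. ∎

### 3.4 Proof of Theorem 3

Let $E$ be arbitrary and let $R\ge16$. Call an arc between consecutive Fermi points *short* if its length is less than $R/L$. By (3), there are at most $2c\eta(1+R)\le4Rc\eta$ short arcs.

Replace $\chi$ by $1-\chi$ on one short arc. This merges the arc with its neighbours and lowers $c$ by one. It also lowers the number of short arcs, since the merged arc is short only if all its parts were.

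The replacement changes $T$ by at most $R$ in trace norm. The quantities $Lf=\operatorname{tr}T$, $V$ and $P(\beta\chi)=\log\det(1+(e^\beta-1)T)$ are $B$-Lipschitz in that norm on $0\le T\le1$. Together with (16), this shows that $F(\beta)-c\kappa(\beta)$ changes by at most $BR$.

After at most $4Rc\eta$ replacements we reach either an $R$-separated pair or a constant $\chi$. In the second case $F=0$ and $c=0$. Lemma 3 therefore gives, for the original sea,
$$|F(\beta)-c\kappa(\beta)|\le Bc\,(R^{-1/2}+R^2\eta).$$
Choosing $R=16\eta^{-2/5}$, we obtain

$$|F(\beta)-c\kappa(\beta)|\le Ce^{C|\beta|}\,c\,\eta^{1/5}.\tag{21}$$

We may assume $\sigma\le\frac14$. By Lemma 2 and (16), the left side of (21) is also at most $Cc(1+|\beta|)^3$. A geometric mean of the two bounds, with a small weight on (21), gives
$$|F(\beta)-c\kappa(\beta)|\le C_\sigma\,c\,\eta^{\delta'}e^{\sigma|\beta|}$$
for some $\delta'=\delta'(\sigma)>0$.

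Fix $\tau<\tau'<\pi$. The function $(F(z)-c\kappa(z))/\cosh\sigma z$ is analytic and bounded by $Cc$ on $|\operatorname{Im}z|\le\tau'$. On the real axis it is bounded by $Cc\eta^{\delta'}$. The three lines theorem gives (9) with $\delta=\delta'(1-\tau/\tau')$. ∎

### 3.5 Proof of Theorem 1

Expressing free fermion entropies through the counting statistics $P(z\chi)$ is an idea of Klich and Levitov [20]. The coefficient of $V$ in (5) was found, for a fixed Fermi sea, in [21]. We derive a form of this relation that holds for all $q>0$.

Let $\varphi_z(t)=\operatorname{Log}(1-t+te^z)-zt$, so that $\operatorname{tr}\varphi_z(T)=P(z\chi)-zLf$. For $0<q<1$ put
$$\nu_q(\beta)=\frac q{2\pi}\,\frac{\sin\pi q}{\cosh q\beta+\cos\pi q}.$$
A standard integral gives $\int e^{s\beta}\nu_q(\beta)\,d\beta=\sin(\pi s)/\sin(\pi s/q)$ for $|\operatorname{Re}s|<q$. In particular, the even function $\nu_q$ has mass $q$ and second moment $\pi^2(1-q^2)/(3q)$.

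For $x>0$ we have
$$\log(1+x^q)=\int_{\mathbb R}\log(1+xe^\beta)\,\nu_q(\beta)\,d\beta.$$
Indeed, integrating either side against $x^{-s-1}dx$ with $0<\operatorname{Re}s<q$ gives $\pi/(s\sin(\pi s/q))$, and the Mellin transform is injective. Taking $x=t/(1-t)$ yields

$$(1-q)h_q(t)=\int_{\mathbb R}\varphi_\beta(t)\,\nu_q(\beta)\,d\beta.\tag{22}$$

At $t=0$ and $t=1$ both sides vanish.

Now define
$$K_q(z)=\frac q{2\pi(1-q)}\left[\tanh\frac{z-i\pi}2-\tanh\frac{q(z-i\pi)}2\right].$$
For real $\beta\neq0$ the first term in the bracket is the real number $\coth(\beta/2)$, and $\operatorname{Im}K_q(\beta)=\nu_q(\beta)/(1-q)$. The pole at $z=0$ is cancelled by the zero of $\varphi_z(t)$, and $K_q$ decays exponentially in $|\operatorname{Re}z|$. For $0<q<1$ there are no other poles in $0\le\operatorname{Im}z\le\tau<\pi$. Shifting the contour in (22) and in the second moment gives

$$h_q(t)=\operatorname{Im}\int_{\mathbb R+i\tau}\varphi_z(t)K_q(z)\,dz,\qquad\frac{\pi^2}6\Big(1+\frac1q\Big)=\operatorname{Im}\int_{\mathbb R+i\tau}\frac{z^2}2K_q(z)\,dz.\tag{23}$$

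On the line $\mathbb R+i\tau$, the kernel $K_q$ has no poles for $0<q<\pi/(\pi-\tau)$, and its singularity at $q=1$ is removable. Both sides of each identity in (23) are real analytic in $q$ on this interval, so the identities hold throughout it.

Choose $\tau\in(0,\pi)$ so that the interval contains $J$, and let $q_0=\min(J\cup\{1\})$. The mean value theorem in $q$ gives $|K_q(z)|\le Ce^{-q_0|z|/2}$ on the line, uniformly for $q\in J$.

Sum the first identity in (23) over the eigenvalues of $T$ and insert (9) with $\sigma=q_0/4$. This gives (5) with
$$\Upsilon_q=\operatorname{Im}\int_{\mathbb R+i\tau}\mathcal G(z)K_q(z)\,dz.$$
By (16), this integral converges and is continuous in $q$. Lemma 1(b) and $\eta<1/R$ turn (5) into (6), where we may take $\delta\le1$. The case $c=1$ of (6) shows that $\Upsilon_q$ is the constant in (4). ∎

### 3.6 Proof of Theorem 2

(i) The upper bound follows from (5) and Lemma 1(a). For the regular sea with $f=\frac12$, the coefficient $\hat\chi_n$ vanishes unless $c$ divides $n$, and $\sum_{n\ne0}|\hat\chi_n|^2=\frac14$. So (2) gives $V\ge\frac14\min(c,L)$. The lower bound follows from $h_1(t)\ge(4\log2)\,t(1-t)$.

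(ii) For $c\ge1$, the index $q_c$ lies in the compact set $J=[\sqrt{10}-3,1]$ and satisfies $\frac c6(q_c^{-1}-q_c)=1$. Moreover $c(1-q_c)=c+3-\sqrt{9+c^2}$ lies in $(0,3)$ and tends to $3$. Multiplying (6) by $1-q_c$ and exponentiating gives, uniformly in $c$,

$$\operatorname{tr}\rho^{q_c}=\frac L\ell\,\exp\big(c(1-q_c)\Upsilon_{q_c}+O(R^{-\delta})\big).\tag{24}$$

By Lemma 1(b), $L/\ell\to\infty$. The continuity of $\Upsilon_q$ now gives the first relation in (7).

Put $y=3S_{q_c}/c=(L/\ell)e^{3\Upsilon_1}(1+o(1))$, so that $y\to\infty$. Formula (6) at $q=1$ reads $S_1=\frac c3(\log y+o(1))$, which is the second relation. Finally, $S_1/S_{q_c}=(\log y+o(1))/y\to0$.

(iii) A regular sea is $R$-separated with $R=2\pi\min(f,1-f)L/c$. Both statements follow from (ii) and Lemma 1(c). ∎

## 4. Conclusion

For free fermion chains we have proved the Calabrese–Cardy formula, with its additive constant, uniformly in the central charge. The short-distance cutoff in that formula is the length $\ell$, which is at least $c/2$ lattice spacings. This is how $\frac c3\log(L/\ell)$ remains compatible with the bound $L\log2$ at large $c$.

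The limit considered in [2], [3] is extensive for the Tsallis entropy of regular seas, with the density (8). At half filling this density exceeds $\log2$, so it cannot be the von Neumann entropy density of any spin-$\frac12$ chain. By (7), the von Neumann entropy is instead a logarithm of the Tsallis entropy, and their ratio tends to zero although $q_c\to1$. In these chains the von Neumann entropy can be extensive only for blocks of length $O(c)$, which are no longer than a multiple of the cutoff. A diverging central charge therefore does not by itself restore its extensivity.

Our results concern number conserving free fermion chains at zero temperature. We have not optimised the exponent $\delta$, and we make no claim that the constant in (8) carries over to interacting chains.

## References

[1] P. Calabrese, J. Cardy, *J. Stat. Mech.* P06002 (2004).

[2] F. Caruso, C. Tsallis, *Phys. Rev. E* **78**, 021102 (2008).

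[3] N. Kalogeropoulos, *Extensive limit of a non-extensive entanglement entropy*, arXiv:1403.5522.

[4] B.-Q. Jin, V.E. Korepin, *J. Stat. Phys.* **116**, 79 (2004).

[5] J.P. Keating, F. Mezzadri, *Commun. Math. Phys.* **252**, 543 (2004).

[6] F. Ares, J.G. Esteve, F. Falceto, E. Sánchez-Burillo, *Excited state entanglement in homogeneous fermionic chains*, arXiv:1401.5922.

[7] J.A. Carrasco, F. Finkel, A. González-López, M.A. Rodríguez, *Supersymmetric spin chains with non-monotonic dispersion relation: criticality and entanglement entropy*, arXiv:1610.03989.

[8] E. Basor, *Trans. Amer. Math. Soc.* **239**, 33 (1978).

[9] P. Deift, A. Its, I. Krasovsky, *Ann. of Math.* **174**, 1243 (2011).

[10] T. Claeys, I. Krasovsky, *Duke Math. J.* **164**, 2897 (2015).

[11] B. Fahs, *Commun. Math. Phys.* **383**, 685 (2021).

[12] N. Bradinoff, M. Duits, *On Toeplitz determinants and CUE linear statistics with slow Fourier decay*, arXiv:2608.13182.

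[13] R. Chhaibi, P.-L. Méliot, J. Najnudel, A. Nikeghbali, *Fisher–Hartwig asymptotics and critical moments for the circular beta ensemble*, arXiv:2611.02205.

[14] M. Fannes, B. Haegeman, M. Mosonyi, *J. Math. Phys.* **44**, 6005 (2003).

[15] L. Gomez, H. Huber, A. Mayeli, *Displacement structure and eigenvalue bounds for multiband prolate matrices*, arXiv:2610.32082.

[16] G. Gori, S. Paganelli, A. Sharma, P. Sodano, A. Trombettoni, *Explicit Hamiltonians inducing volume law for entanglement entropy in fermionic lattices*, arXiv:1405.3616.

[17] B. Simon, *Orthogonal Polynomials on the Unit Circle, Part 1*, American Mathematical Society, Providence (2005).

[18] E. Basor, *Indiana Univ. Math. J.* **28**, 975 (1979).

[19] V.N. Dubinin, *Probl. Anal. Issues Anal.* **8(26)**, no. 3, 38 (2019).

[20] I. Klich, L. Levitov, *Phys. Rev. Lett.* **102**, 100502 (2009).

[21] P. Calabrese, M. Mintchev, E. Vicari, *Europhys. Lett.* **98**, 20003 (2012).
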